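\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{Rem}{\bf Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\EqFDD}{\overset{f.d.d.}{=}}

\begin{document}

\title{A Short Proof of the Functional Limit Theorems for Toeplitz Quadratic
Functionals of Gaussian Stationary Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give short proofs of the central and non-central functional limit
theorems of Bai, Ginovyan and Taqqu for Toeplitz quadratic functionals of a
continuous time Gaussian stationary process. The kernel of the functional is
written as $A^*A$, and all the work is done on the factor $A$. No power
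counting is needed, and tightness follows from a variance bound at single times.
\end{abstract}

\section{Introduction}

Consider a real, centered, measurable Gaussian stationary process
$\{X(t),\ t\in\R\}$ with spectral density $f$, and an even function
$g\in L^1(\R)$, called the generating function. We write
$\widehat g(t)=\int_\R e^{itx}g(x)\,dx$, so that $r=\widehat f$ is the covariance
function of $X$. Put
\begin{equation}\label{eq:Q}
Q(t)=\int_0^t\!\!\int_0^t\widehat g(u-v)X(u)X(v)\,du\,dv,\quad t\ge0,
\qquad Q_T(t)=Q(Tt),\quad t\in[0,1].
\end{equation}
The paths of $Q_T$ are continuous. Two problems about its behavior in $C[0,1]$
as $T\to\infty$ concern us:
\begin{itemize}
\item[(a)] convergence to Brownian motion under the normalization $\sqrt T$;
\item[(b)] convergence to a non-Gaussian process when $fg$ has a strong
singularity at the origin.
\end{itemize}

We recall the earlier work briefly; a full account is in the survey \cite{GT}.
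For $t=1$, problem (a) was studied by Grenander and Szeg\"o \cite{GrS},
Ibragimov \cite{I}, Fox and Taqqu \cite{FT}, Avram \cite{A} and Giraitis and
Surgailis \cite{GSu}, and in the present continuous time generality by Ginovyan
and Sahakyan \cite{GS}. Problem (b) was solved in discrete time by Terrin and
Taqqu \cite{TT}; see Lavancier and Philippe \cite{LP} for random fields. The
functional theorems in continuous time are due to Bai, Ginovyan and Taqqu
\cite{BGT}. Their solution of (b) shortens that of \cite{TT}, but takes from it
the key step, a power counting lemma for a fourfold singular integral. Their
solution of (a) rests on the central limit and approximation results of
\cite{GS}, on the theorem of Peccati and Tudor \cite{PT}, and on an additional
time domain condition for tightness.

Here we prove all the theorems of \cite{BGT} without these tools. The centered
variable $Q(t)$ is a double Wiener--It\^o integral with kernel $A_t^*A_t$, where
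$A_t=\sqrt g\,D_t\sqrt f$ and $D_t/2\pi$ is an orthogonal projection. Two
observations about $A_t$ do the work. First, $A_t-A_s$ is unitarily equivalent to
$A_{t-s}$, although $Q$ does not have stationary increments. This gives tightness
in both problems at once. Second, moving a weight from one side of $D_t$ to the
other costs only a Hilbert--Schmidt error. This replaces power counting in (b)
and trace approximation in (a).

Several ingredients are borrowed. Schatten norms were applied to these quadratic
forms by Avram \cite{A}, and an operator approach to the discrete time central
limit theorem appears in Solev and Gerville-R\'eache \cite{SG}. Commutator
estimates are a standard route to Szeg\"o type theorems; see \cite{LS}. Ben Hariz,
Bui and Esstafa \cite{BBE} split a related operator into a main term and a
Hilbert--Schmidt remainder to obtain rates in the Gaussian regime. The variance
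criterion in Theorem \ref{Thm:CLT} comes from \cite{GSu,GS}, and the use of
Young's inequality in the time domain from \cite{GiT,BGT}. The rescaling of the
spectral kernel in (b) is the method of Dobrushin and Major \cite{DM}, also
followed in \cite{TT,BGT}, and as in \cite{BGT} we obtain higher moments from
hypercontractivity. To our knowledge, what is new is the use of the factor $A_t$
for tightness and for the non-central theorem (Lemmas \ref{Lem:tight} and
\ref{Lem:power}).

Section \ref{sec:main} states the theorems, Section \ref{sec:prelim} contains four
lemmas, and Section \ref{sec:proofs} proves the theorems. The letter $C$ stands
for a finite constant, not necessarily the same at each occurrence, which never
depends on $s$, $t$ or $T$.

\section{The Main Results}\label{sec:main}

As in \cite{BGT}, the standing assumptions are $f,g\in L^1(\R)$ and $g\ge0$.
Generating functions that change sign are treated in Remark \ref{Rem:sign}. The
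symbol $\Rightarrow$ denotes weak convergence in $C[0,1]$ as $T\to\infty$, and
$B$ is a standard Brownian motion.

We begin with the \emph{central limit theorems}. Set
\[
\widetilde Q_T(t)=T^{-1/2}\big(Q_T(t)-\E[Q_T(t)]\big),\qquad
\sigma^2=16\pi^3\int_\R f^2(x)g^2(x)\,dx .
\]

\begin{Thm}\label{Thm:CLT}
Suppose that
\begin{equation}\label{eq:var}
fg\in L^2(\R)\qquad\text{and}\qquad \lim_{T\to\infty}\Var[\widetilde Q_T(1)]=\sigma^2 .
\end{equation}
Then $\widetilde Q_T\Rightarrow\sigma B$.
\end{Thm}

\begin{Thm}\label{Thm:time}
Suppose that
\begin{equation}\label{eq:time}
r\in L^p(\R),\quad \widehat g\in L^q(\R)\quad\text{for some } p,q\ge1
\text{ with } \frac1p+\frac1q\ge\frac32 .
\end{equation}
Then \eqref{eq:var} holds, and hence $\widetilde Q_T\Rightarrow\sigma B$.
\end{Thm}

\begin{Rem}
Theorem 2.1 of \cite{BGT} assumes \eqref{eq:var} and $fg\in L^1(\R)$, and asserts
convergence of finite-dimensional distributions only, so it is contained in
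Theorem \ref{Thm:CLT}. Theorems 2.2 and 2.3 of \cite{BGT} each assume
\eqref{eq:time} together with further conditions on $f$ and $g$, so both are
contained in Theorem \ref{Thm:time}.
\end{Rem}

We turn to the \emph{non-central limit theorem}, which is Theorem 2.4 of
\cite{BGT}. Let
\begin{equation}\label{eq:fg}
f(x)=|x|^{-\alpha}L_1(x),\qquad g(x)=|x|^{-\beta}L_2(x),\qquad x\ne0,
\end{equation}
where $L_1,L_2\ge0$ are slowly varying at zero and satisfy Potter's bound: for each
$\epsilon>0$ there is a constant $C$ such that, for all large $T$,
\begin{equation}\label{eq:potter}
\frac{L_i(x/T)}{L_i(1/T)}\le C\big(|x|^\epsilon+|x|^{-\epsilon}\big),\qquad x\neq0,\quad i=1,2.
\end{equation}
Define
\[
Z_T(t)=\frac{Q_T(t)-\E[Q_T(t)]}{T^{\alpha+\beta}L_1(1/T)L_2(1/T)},\qquad
\Delta_t(x)=\int_0^te^{isx}ds=\frac{e^{itx}-1}{ix}.
\]

\begin{Thm}\label{Thm:NCLT}
Assume \eqref{eq:fg} and \eqref{eq:potter} with $\alpha<1$, $\beta<1$ and
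$\alpha+\beta>1/2$. Then $Z_T\Rightarrow Z$, where $Z$ is a continuous version of
\begin{equation}\label{eq:Z}
Z(t)=\int_{\R^2}''|x_1x_2|^{-\alpha/2}
\left[\int_\R\Delta_t(x_1+u)\Delta_t(x_2-u)|u|^{-\beta}du\right]W(dx_1)W(dx_2).
\end{equation}
Here $W$ is the complex Hermitian Gaussian random measure with Lebesgue control
measure, and $\int''$ is the double Wiener--It\^o integral, which omits the lines
$x_1=\pm x_2$.
\end{Thm}

\begin{Rem}
One of the exponents $\alpha,\beta$ may be negative; the proof needs no case
distinction. That \eqref{eq:Z} is well defined is part of what is proved.
\end{Rem}

\section{Preliminaries}\label{sec:prelim}

Operators act on the complex space $L^2(\R)$, and a function is identified with
multiplication by it. An operator $A$ has kernel $k$ if
$A\phi=\int k(\cdot,x)\phi(x)dx$ for all bounded $\phi$ of compact support. We write
$\|A\|$ for the operator norm, and $\|A\|_2$ and $\langle\cdot,\cdot\rangle$ for the
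Hilbert--Schmidt norm and inner product, which are those of the kernels in
$L^2(\R^2)$. The class $S_4$ consists of the operators with
$\|A\|_4:=\|A^*A\|_2^{1/2}<\infty$.

We need only the basic properties of $S_4$ (see \cite[Chapter 2]{Si}): $\|\cdot\|_4$
is a norm, Hilbert--Schmidt operators are dense in $S_4$, and
\[
\|A\|_4\le\|A\|_2,\qquad \|UAV\|_4\le\|U\|\,\|A\|_4\,\|V\|,\qquad
\|A_1^*A_2\|_2\le\|A_1\|_4\|A_2\|_4 .
\]
Since $A_1^*A_1-A_2^*A_2=A_1^*(A_1-A_2)+(A_1-A_2)^*A_2$, it follows that
\begin{equation}\label{eq:square}
\|A_1^*A_1-A_2^*A_2\|_2\le\|A_1-A_2\|_4\big(\|A_1\|_4+\|A_2\|_4\big).
\end{equation}
Moreover, if $A\in S_4$ and the uniformly bounded functions $m_T,n_T$ converge
a.e.\ to $m,n$, then
\begin{equation}\label{eq:dct}
\|m_TAn_T-mAn\|_4\to0 .
\end{equation}
For Hilbert--Schmidt $A$ this is dominated convergence applied to the kernel, and
the general case follows by density.

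For a self-adjoint Hilbert--Schmidt operator whose kernel satisfies
$K(-x,-y)=\overline{K(x,y)}$, let
\[
I(K)=\int_{\R^2}''K(x_1,-x_2)\,W(dx_1)W(dx_2).
\]
The map $I$ is linear, and $I(K)=\sum_j\lambda_j(\xi_j^2-1)$, where the $\lambda_j$
are the eigenvalues of $K$ and the $\xi_j$ are independent standard normal
variables. Also
\begin{equation}\label{eq:moments}
\E[I(K)^2]=2\|K\|_2^2,\qquad \E[I(K)^8]\le C\|K\|_2^8 .
\end{equation}
For these facts see \cite{M} and \cite[Theorems 5.10 and 6.1]{J}.

Let $D_t$ be convolution with $\Delta_t$. On the Fourier side it is multiplication by
$2\pi\mathbf 1_{[0,t]}$. Thus, for $s,t>0$,
\[
D_t^*=D_t,\quad D_t^2=2\pi D_t,\quad \|D_t\|=2\pi,\quad
\int_\R\Delta_s\overline{\Delta_t}\,dx=2\pi\min(s,t),\quad
|\Delta_t(x)|\le\min\Big(t,\frac2{|x|}\Big).
\]
Let $\varphi,\psi\ge0$ be even, with $\varphi$ and $\psi(u)/(1+u^2)$ respectively locally
integrable and integrable. Denote by $A_t[\varphi,\psi]$ the operator with kernel
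\[
\sqrt{\psi(u)}\;\Delta_t(u-x)\sqrt{\varphi(x)} .
\]
When it is bounded, put $K_t[\varphi,\psi]=A_t[\varphi,\psi]^*A_t[\varphi,\psi]$. By Fubini's
theorem, the kernel of $K_t[\varphi,\psi]$ at $(x_1,-x_2)$ is
\begin{equation}\label{eq:kernel}
\sqrt{\varphi(x_1)\varphi(x_2)}\int_\R\Delta_t(x_1+u)\Delta_t(x_2-u)\psi(u)\,du ,
\end{equation}
and it has the symmetry required in the definition of $I$. We abbreviate
$A_t=A_t[f,g]$ and $K_t=K_t[f,g]$. These operators are Hilbert--Schmidt, since
\begin{equation}\label{eq:trivial}
\|A_t\|_2^2\le t^2\|f\|_{L^1}\|g\|_{L^1}.
\end{equation}

The first lemma is the usual spectral representation.

\begin{Lem}\label{Lem:rep}
We have $Q(t)-\E[Q(t)]\EqFDD I(K_t)$. In particular,
$\Var[Q(t)]=2\|K_t\|_2^2=2\|A_t\|_4^4$.
\end{Lem}

\begin{proof}
We may take $X(v)=\int e^{ivx}\sqrt{f(x)}\,W(dx)$. By the product formula,
$X(v_1)X(v_2)-r(v_1-v_2)$ is the double integral of
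$e^{iv_1x_1+iv_2x_2}\sqrt{f(x_1)f(x_2)}$. This function depends continuously on
$(v_1,v_2)$ as an element of $L^2(\R^2)$, and the double integral is a bounded linear
map. So we may multiply by $\widehat g(v_1-v_2)=\int e^{i(v_1-v_2)u}g(u)du$ and integrate
over $[0,t]^2$ under the stochastic integral. The result is \eqref{eq:kernel} with
$\varphi=f$, $\psi=g$.
\end{proof}

The next lemma gives tightness in all three theorems.

\begin{Lem}\label{Lem:tight}
Let $Y_T(t)=(Q_T(t)-\E[Q_T(t)])/N_T$ with $N_T>0$. If $\Var[Y_T(t)]\le Ct$ for all
$t\in[0,1]$ and $T\ge T_0$, then $\{Y_T:T\ge T_0\}$ is tight in $C[0,1]$.
\end{Lem}

\begin{proof}
For $s<t$ we have $\Delta_t(u-x)-\Delta_s(u-x)=e^{isu}\Delta_{t-s}(u-x)e^{-isx}$, so that
$\|A_t-A_s\|_4=\|A_{t-s}\|_4$. The hypothesis says that
$\|A_{Tt}\|_4\le CN_T^{1/2}t^{1/4}$. Hence, by \eqref{eq:square},
\[
\|K_{Tt}-K_{Ts}\|_2\le\|A_{T(t-s)}\|_4\big(\|A_{Tt}\|_4+\|A_{Ts}\|_4\big)
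\le CN_T(t-s)^{1/4},\qquad 0\le s<t\le1 .
\]
Now \eqref{eq:moments} gives $\E|Y_T(t)-Y_T(s)|^8\le C(t-s)^2$. Since $Y_T(0)=0$,
Kolmogorov's tightness criterion \cite[Theorem 12.3]{Bi} applies.
\end{proof}

The remaining two lemmas move a weight across $D_t$. The first is used only for the
central limit theorems.

\begin{Lem}\label{Lem:comm}
If $\phi\in L^2(\R)$, then the commutator $[\phi,D_t]$, with kernel
$(\phi(u)-\phi(x))\Delta_t(u-x)$, satisfies $\|[\phi,D_t]\|_2=o(\sqrt t)$ as $t\to\infty$.
\end{Lem}

\begin{proof}
The function $\omega(z)=\|\phi(\cdot+z)-\phi\|_{L^2}^2$ is bounded and tends to $0$ as
$z\to0$. Since $\Delta_t(z)=t\Delta_1(tz)$, dominated convergence gives
$\|[\phi,D_t]\|_2^2=t\int|\Delta_1(z)|^2\omega(z/t)\,dz=o(t)$.
\end{proof}

The second is the only estimate needed for the non-central theorem. Write
$w_\gamma(x)=|x|^{-\gamma}$.

\begin{Lem}\label{Lem:power}
If $\gamma<1$, $\delta<1$ and $\gamma+\delta>1/2$, then $A_t[w_\gamma,w_\delta]\in S_4$ and
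$\|A_t[w_\gamma,w_\delta]\|_4=C\,t^{(\gamma+\delta)/2}$.
\end{Lem}

\begin{proof}
Since $\Delta_t(z)=t\Delta_1(tz)$, the unitary dilation $\phi\mapsto\sqrt t\,\phi(t\,\cdot)$
conjugates $t^{(\gamma+\delta)/2}A_1[w_\gamma,w_\delta]$ to $A_t[w_\gamma,w_\delta]$. So let $t=1$,
and write
\[
A_1[w_\gamma,w_\delta]=D_1h+R,\qquad h(x)=|x|^{-(\gamma+\delta)/2}\,\mathbf 1_{\{|x|>1\}} .
\]
The first term is in $S_4$. Indeed, by $2h^2(x)h^2(y)\le h^4(x)+h^4(y)$,
\[
\|D_1h\|_4^4=4\pi^2\iint h^2(x)|\Delta_1(x-y)|^2h^2(y)\,dx\,dy\le8\pi^3\int h^4(x)\,dx,
\]
which is finite because $\gamma+\delta>1/2$.

The remainder $R$, with kernel
$\Delta_1(u-x)\big(|u|^{-\delta/2}|x|^{-\gamma/2}-h(x)\big)$, is Hilbert--Schmidt. For
$|x|\le1$ use $|\Delta_1(u-x)|^2\le C/(1+u^2)$. For $|x|>1$ use
$|\Delta_1(u-x)|\le2/|u-x|$ and substitute $u=xv$. This gives
\[
\|R\|_2^2\le C\int_{|x|\le1}\frac{dx}{|x|^{\gamma}}\int_\R\frac{|u|^{-\delta}}{1+u^2}\,du
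+4\int_{|x|>1}\frac{dx}{|x|^{1+\gamma+\delta}}\int_\R\left(\frac{|v|^{-\delta/2}-1}{v-1}\right)^2dv .
\]
The last integrand is bounded near $v=1$. As $\gamma<1$, $|\delta|<1$ and
$\gamma+\delta>0$, all four integrals converge.
\end{proof}

\section{Proof of Main Results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{Thm:CLT}]
We have $\Var[Q(t)]\le Ct$ for all $t>0$, by \eqref{eq:var} for large $t$ and by
\eqref{eq:trivial} for bounded $t$. Thus $\Var[\widetilde Q_T(t)]\le Ct$, and Lemma
\ref{Lem:tight} gives tightness. It remains to find the finite-dimensional limits of
$T^{-1/2}I(K_{Tt})$.

We first truncate. Fix $M>0$, let $\chi$ be the indicator of $\{f\le M,\ |g|\le M\}$,
and put
\[
f'=\chi f,\quad g'=\chi g,\quad h=\chi fg,\quad \sigma_M^2=16\pi^3\int h^2dx,\quad
K_t'=K_t[f',g']=\sqrt{f'}\,D_t\,g'D_t\sqrt{f'} .
\]
Both $\sqrt{f'}$ and $g'$ lie in $L^2\cap L^\infty$. Moving them to the right by Lemma
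\ref{Lem:comm} and using $D_t^2=2\pi D_t$, we get $\|K_t'-2\pi D_th\|_2=o(\sqrt t)$. Since
$\langle D_sh,D_th\rangle=2\pi\min(s,t)\int h^2dx$, it follows that
\begin{equation}\label{eq:cov}
T^{-1}\Cov\big[I(K'_{Ts}),I(K'_{Tt})\big]=2T^{-1}\langle K'_{Ts},K'_{Tt}\rangle
\to\sigma_M^2\min(s,t).
\end{equation}
Moreover $\|K_t'\|\le4\pi^2M^2$. So the eigenvalues $\lambda_j$ of a fixed real linear
combination $T^{-1/2}\sum_kc_kK'_{Tt_k}$ satisfy $\max_j|\lambda_j|=O(T^{-1/2})$, while
$2\sum_j\lambda_j^2$ tends to the variance of $\sigma_M\sum_kc_kB(t_k)$. Lyapunov's theorem,
applied to $\sum_j\lambda_j(\xi_j^2-1)$, shows that the finite-dimensional distributions
of $T^{-1/2}I(K'_{Tt})$ converge to those of $\sigma_MB(t)$. (If the limiting variance
is zero, the sum tends to zero in $L^2$.)

Now we remove the truncation. The operators $K_t'=\chi K_t'\chi$ and
$\chi K_t\chi-K_t'=K_t[f',g-g']$ are non-negative, so their inner product is
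non-negative. Therefore $\langle K_t,K_t'\rangle=\langle\chi K_t\chi,K_t'\rangle\ge\|K_t'\|_2^2$,
that is,
\begin{equation}\label{eq:pyth}
\|K_t-K_t'\|_2^2\le\|K_t\|_2^2-\|K_t'\|_2^2 .
\end{equation}
By \eqref{eq:var} and \eqref{eq:cov},
\[
\limsup_{T\to\infty}T^{-1}\E\big|I(K_{Tt})-I(K'_{Tt})\big|^2\le t\,(\sigma^2-\sigma_M^2).
\]
As $M\to\infty$ we have $\sigma_M\to\sigma$, so this mean square error tends to zero. Hence
(see \cite[Theorem 4.2]{Bi}) the finite-dimensional distributions of $\widetilde Q_T$
converge to those of $\sigma B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:time}]
The functions $r$ and $\widehat g$ are even and bounded, and $p,q\le2$. Increasing $p$, we
may assume that $1/p+1/q=3/2$, so that $|\widehat g|*|r|\in L^2$ by Young's inequality.
Also $r,\widehat g\in L^2$. Hence $f,g\in L^2$ and $\widehat g*r=2\pi\widehat{fg}$, and
Plancherel's theorem gives $fg\in L^2$ and $2\|\widehat g*r\|_{L^2}^2=\sigma^2$.

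By Wick's formula,
\begin{align}
\Var[\widetilde Q_T(1)]&=\frac2T\int_{[0,T]^4}\widehat g(v_1-v_2)\,r(v_2-v_3)\,
\widehat g(v_3-v_4)\,r(v_4-v_1)\,dv\label{eq:wick}\\
&=2\int_{\R^3}\widehat g(x_1)\,r(x_2)\,\widehat g(x_3)\,r(x_1+x_2+x_3)\,\theta_T(x)\,dx .\notag
\end{align}
Here $x_i=v_i-v_{i+1}$, and $\theta_T(x)$ is the proportion of those $v_1\in[0,T]$ for
which $v_2,v_3,v_4$ also lie in $[0,T]$. Thus $0\le\theta_T\le1$ and $\theta_T\to1$ pointwise.
Without $\theta_T$, the absolute value of the integrand has integral
$\big\||\widehat g|*|r|\big\|_{L^2}^2<\infty$. By dominated convergence, the variance tends to
$2\|\widehat g*r\|_{L^2}^2=\sigma^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:NCLT}]
Put $f_T(x)=f(x/T)/f(1/T)$ and $g_T(x)=g(x/T)/g(1/T)$. The process
$(T/f(1/T))^{1/2}X(T\,\cdot)$ has spectral density $f_T$. Its functional \eqref{eq:Q}
with generating function $g_T$ equals $Q_T(t)/(f(1/T)g(1/T))$, and
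$f(1/T)g(1/T)=T^{\alpha+\beta}L_1(1/T)L_2(1/T)$. So Lemma \ref{Lem:rep} gives
\begin{equation}\label{eq:rescale}
Z_T(t)\EqFDD I\big(K_t[f_T,g_T]\big).
\end{equation}
On the other hand, by Lemma \ref{Lem:power} and \eqref{eq:kernel}, the integral
\eqref{eq:Z} exists and equals $I(K_t[w_\alpha,w_\beta])$.

Choose $\epsilon>0$ so small that Lemma \ref{Lem:power} applies to the four pairs
$(\alpha\pm\epsilon,\beta\pm\epsilon)$, and define $F$ and $G$ by
\[
\sqrt F=\sqrt{w_{\alpha-\epsilon}}+\sqrt{w_{\alpha+\epsilon}},\qquad
\sqrt G=\sqrt{w_{\beta-\epsilon}}+\sqrt{w_{\beta+\epsilon}} .
\]
Then $A_t[F,G]$ is the sum of the four operators $A_t[w_{\alpha\pm\epsilon},w_{\beta\pm\epsilon}]$,
so $\|A_t[F,G]\|_4\le Ct^{1/4}$ for $t\in[0,1]$. Write
\begin{equation}\label{eq:factor}
A_t[f_T,g_T]=\sqrt{g_T/G}\;A_t[F,G]\;\sqrt{f_T/F}.
\end{equation}
By \eqref{eq:potter}, the two outer factors are uniformly bounded for large $T$. By
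slow variation, they converge at each $x\ne0$ to $\sqrt{w_\beta/G}$ and $\sqrt{w_\alpha/F}$.

It follows from \eqref{eq:dct} that $A_t[f_T,g_T]\to A_t[w_\alpha,w_\beta]$ in $S_4$. By
\eqref{eq:square} and \eqref{eq:moments}, the right side of \eqref{eq:rescale} tends to
$Z(t)$ in mean square for every $t$, so the finite-dimensional distributions converge.
From \eqref{eq:factor} we also get, for large $T$,
\[
\Var[Z_T(t)]=2\|A_t[f_T,g_T]\|_4^4\le Ct,\qquad t\in[0,1],
\]
and Lemma \ref{Lem:tight} gives tightness. Hence the laws of $Z_T$ converge in $C[0,1]$,
and their limit is the law of a continuous version of $Z$.
\end{proof}

\begin{Rem}\label{Rem:sign}
The central limit theorems of \cite{BGT} remain valid for real $g$ of either sign.
Define $K_t[f,g]$ by \eqref{eq:kernel}; Lemma \ref{Lem:rep} then holds, apart from the
expression involving $A_t$. The sign of $g$ was used in two places only.

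The first is \eqref{eq:pyth}. Let $A=A_t[f',|g-g'|]$. Then
$\chi K_t\chi-K_t'=A^*\,\mathrm{sgn}(g-g')\,A$ has trace norm at most $\|A\|_2^2$. Since
$(g-g')f'=0$, we have $A=\big[|g-g'|^{1/2},D_t\big]\sqrt{f'}$, so $\|A\|_2^2=o(t)$ by Lemma
\ref{Lem:comm}. As $\|K_t'\|$ is bounded, \eqref{eq:pyth} holds up to $o(t)$, which is
enough. Thus \eqref{eq:var} still implies convergence of the finite-dimensional
distributions.

The second is tightness, which \cite{BGT} asserts under \eqref{eq:time}. Here we argue as
in that paper. The variance of $\widetilde Q_T(t)-\widetilde Q_T(s)$ is given by the right
side of \eqref{eq:wick} with $(v_1,v_2)$ and $(v_3,v_4)$ restricted to
$[0,Tt]^2\setminus[0,Ts]^2$. One of $v_1,v_2$ then lies in $[Ts,Tt]$, so this variance is at
most $4(t-s)\big\||\widehat g|*|r|\big\|_{L^2}^2$. Now apply \eqref{eq:moments} and
Kolmogorov's criterion.
\end{Rem}

\end{document}
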